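\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\loc}{\operatorname{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The relative Kazhdan--Lusztig isomorphism for symmetric spaces}
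\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shtotland identified the module of Iwahori invariant functions on $GL_{2n}/Sp_{2n}$ with the equivariant $K$-theory of a variety attached to the relative Langlands dual. He conjectured the same for every split symmetric space $X$ with hyperspherical cotangent bundle. We settle this conjecture. Its assertions about irreducible components and Weyl group representations hold for all $X$. Its assertions about $K$-theory hold exactly when $X$ has minimal rank. They become true for all $X$ after each characteristic function is rescaled by an explicit power of $q-1$, or after the Springer resolution is replaced by the Grothendieck resolution. In particular, the conjectured isomorphism exists for all $X$ when $q$ is the size of the residue field.
\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\cO$, uniformizer $\varpi$, and residue field of odd size $q_r$. Let $G$ be a connected reductive group over $F$, with Weyl group $W$, Borel subgroup $B=TN$ and Iwahori subgroup $I$. Put $R=\C[v^{\pm1}]$ and $q=v^2$, and let $\cH$ be the generic affine Hecke algebra over $R$.

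Let $G^\vee$ be the complex dual group, $\cB$ its flag variety, and $\tilde N=T^*\cB$. The Kazhdan--Lusztig isomorphism identifies $\cH$ with the $G^\vee\times\C^\times$-equivariant $K$-theory of the Steinberg variety $St=\tilde N\times_{\f g^{\vee*}}\tilde N$. It has companions for the affine and finite Weyl groups \cite{KL,CG}.

Let $\sigma$ be an involution of $G$, let $H=G^\sigma$, and let $X=G/H$. We keep the two assumptions of \cite{Sh26} throughout.
\begin{enumerate}
\item $T^*X$ is hyperspherical in the sense of \cite{BZSV}.
\item $G$ and $H$ are split.
\end{enumerate}
The space $S(X)^I$ of compactly supported $I$-invariant functions is a specialization of an $\cH$-module $M_q$, the affine Lusztig--Vogan module \cite{Sh24,CY}. It has an $R$-basis $1_x$ indexed by the $I$-orbits. Let $M^f_q$ be its finite analogue, with a basis indexed by the Borel orbits. On the dual side we have the Hamiltonian $G^\vee$-space $M^\vee$ of \cite{BZSV} and the variety
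\[\Lambda=M^\vee\times_{\f g^{\vee*}}\tilde N .\]
Its homology and $K$-theory are modules over those of $St$. We write $IM$ for the twist by the involution $T_s\mapsto -qT_s^{-1}$, $\theta_\lambda\mapsto\theta_{-\lambda}$ of $\cH$.

\begin{conj}[{\cite[Conjecture 1.13]{Sh26}}]\label{conj}\
\begin{enumerate}
\item $\Lambda$ has as many irreducible components as $X$ has Borel orbits.
\item $H^{BM}_{top}(\Lambda)\otimes sgn\cong M^f_1$ as representations of $W$.
\item $K^{G^\vee}(\Lambda)\otimes sgn\cong M_1$ as representations of the affine Weyl group.
\item $IM(K^{G^\vee\times\C^\times}(\Lambda))\cong M_q$ as $\cH$-modules.
\end{enumerate}
\end{conj}

In \cite{Sh26} one first identifies orbits that merge over a field extension. Under our assumptions no orbits merge (see Section \ref{s4}).

The main theorem of \cite{Sh26} is the case $X=GL_{2n}/Sp_{2n}$. Parts 1 and 2 are forms of a conjecture of Finkelberg, Ginzburg and Travkin \cite{FGT}, who checked part 1 in several families. Kapon and Shtotland \cite{KS} proved part 2 for $GL_{2n+1}/GL_n\times GL_{n+1}$, and left the $K$-theoretic statements for future work. Braverman, Finkelberg and Travkin \cite{BFT} obtained part 2 under hypotheses that include the relative derived Satake conjecture. A categorical statement at Iwahori level, also conditional on that conjecture, is proved in \cite{LPY}.

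We show that parts 3 and 4 need a correction. Each $I$-orbit $x$ determines an involution of $T$. Let $r(x)$ be the dimension of its $(-1)$-eigenspace, and put
\[M_q^\dagger=\bigoplus_x R\,(q-1)^{-r(x)}\,1_x\ \supset\ M_q .\]
This is again an $\cH$-module. Let $\tilde{\f g}$ be the Grothendieck resolution of $\f g^{\vee*}$ and put $\tilde\Lambda=M^\vee\times_{\f g^{\vee*}}\tilde{\f g}$. Then $\Lambda$ is the zero fibre of $\tilde\Lambda\to\f t^{\vee*}$, so there is a Gysin map $i^!$ from the $K$-theory of $\tilde\Lambda$ to that of $\Lambda$.

\begin{theorem}\label{main}
For every $X$ as above, the following hold.
\begin{enumerate}
\item The irreducible components of $\Lambda$ are in bijection with the Borel orbits on $X$.
\item $H^{BM}_{top}(\Lambda)\otimes sgn\cong M^f_1$.
\item $IM(K^{G^\vee}(\Lambda))\cong M_1^\dagger$.
\item There is an isomorphism of $\cH$-modules $\Phi:IM(K^{G^\vee\times\C^\times}(\Lambda))\xrightarrow{\sim}M_q^\dagger$.
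\item The map $\Phi\circ i^!$ is an isomorphism of $K^{G^\vee\times\C^\times}(\tilde\Lambda)$ onto $M_q$.
\end{enumerate}
\end{theorem}

Recall that $X$ has \emph{minimal rank} if $\rk X=\rk G-\rk H$.

\begin{theorem}\label{sharp}
Parts 3 and 4 of Conjecture \ref{conj} hold if $X$ has minimal rank. Otherwise both are false.
\end{theorem}

\begin{exmp}
Let $X=GL_2/GL_1\times GL_1$. Then $\Lambda$ has three components, coming from three Lagrangian planes in $T^*\C^2$. So the coinvariants of the lattice $X_*(T)$ on $K^{G^\vee}(\Lambda)$ have dimension at least $3$. The module $M_1$ is generated over the lattice by three functions $1_+,1_-,1_\eta$, and $\theta_{(1,0)}1_+=1_++1_\eta$. So its coinvariants have dimension at most $2$.
\end{exmp}

The modules $M_q$ and $M_q^\dagger$ agree away from $q=1$. Also, $M_1^f\cong H^{BM}_{top}(T^*X\times_{\f g^*}T^*(G/B))$ by the main theorem of \cite{KS}. This gives the following.

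\begin{cor}
For every $X$ as above, $S(X)^I\cong IM(K^{G^\vee\times\C^\times}(\Lambda))|_{v=\sqrt{q_r}}$. The conjecture of \cite{FGT} on Weyl group representations, with the sign twist proposed in \cite{Sh26}, holds for $T^*X$.
\end{cor}

The second conjecture of \cite{Sh26}, on distinguished representations, is not treated here.

\subsection{Methods of proof}

The proof in \cite{Sh26} compares the annihilators of two cyclic vectors. We compare linear functionals instead. On each side we construct one functional, called a period, for every Borel orbit. We then prove that a module is determined by a triangularity property of its periods together with their behaviour in rank one. This step is in the spirit of the description of $\cH$ by residues in \cite{GKV}.

For $M_q$ the periods are integrals over horocycles. They come from the geometric lemma \cite{BZ}, which is applied to spherical varieties in \cite{Sak}. For $\Lambda$ they come from torus localization, and triangularity comes from the Kirwan--Ness stratification. That stratification replaces the cellular fibration of \cite{Sh26}; compare \cite{MN} for its use with moment maps. The classification of symmetric spaces enters only through the table in Subsection \ref{dual}.

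\subsection{Structure of the paper}

Section \ref{s2} collects preliminaries. Section \ref{s3} proves the uniqueness theorem. Section \ref{s4} constructs the periods of $M_q$. Section \ref{s5} describes the geometry of $\Lambda$, and Section \ref{s6} constructs the periods of its $K$-theory. Section \ref{s7} proves Theorems \ref{main} and \ref{sharp}.

\section{Preliminaries}\label{s2}

All $K$-groups have complex coefficients. Put $\Bbbk=\C(v)$; a subscript $\Bbbk$ means extension of scalars from $R$. We write $\f t=X_*(T)\otimes\C=\f t^{\vee*}$, and we regard roots of $G$ as cocharacters of $T^\vee$. We identify the Bernstein subalgebra $\Theta=R[\theta_\lambda:\lambda\in X_*(T)]$ with $\C[T^\vee\times\C^\times]$. For a simple reflection $s=s_\alpha$ the Bernstein relation is
\begin{equation}\label{bern}
T_s\theta_\lambda-\theta_{s\lambda}T_s=(q-1)\frac{\theta_\lambda-\theta_{s\lambda}}{1-\theta_{-\alpha^\vee}} .
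\end{equation}

\subsection{Borel orbits}\label{orbits}

The standard facts below are in \cite{RS}. Take $(B,T)$ to be $\sigma$-stable, and let $\sigma_0$ be the induced involution of the root datum. Let $\Xi$ be the set of Borel orbits on $X$, and let $\xi_{\max}$ be the open one.

Each $\xi\in\Xi$ contains a point $x_\xi$, unique up to $T$, whose involution preserves $T$. It acts on $T$ by $\sigma_\xi=w_\xi\sigma_0$ with $w_\xi\in W$. Let $\f t_\xi\subset\f t$ be the fixed space of $\sigma_\xi$. Let $\f a_\xi=\f t_\xi^\perp\subset\f t^\vee$, let $A_\xi\subset T^\vee$ be the corresponding torus, and put $r(\xi)=\dim A_\xi$. A root is \emph{real} if $\sigma_\xi$ negates it, \emph{imaginary} if $\sigma_\xi$ fixes it, and \emph{complex} otherwise. Imaginary roots are compact or noncompact.

Assumption 1 requires the generic stabilizer on $T^*X$ to be connected. Hence $H$ is connected, and $T^{\sigma_\xi}$ is connected for $\xi=\xi_{\max}$. The latter property passes to complex and real descents, so it holds for all $\xi$. Equivalently,
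\[X_*(A_\xi)=(1-\sigma_\xi)X^*(T).\]
It follows that real coroots take even values on $X_*(A_\xi)$. In particular, non-proportional real roots are orthogonal. It also follows that $\rho^\vee$, the half sum of the positive coroots, is integral on $X_*(A_\xi)$, because $\rho^\vee-\sigma_\xi\rho^\vee$ is a sum of coroots.

Let $s=s_\alpha$ be simple. The orbits of the minimal parabolic $P_s$ divide $\Xi$ into \emph{blocks}. By connectedness only three types occur.
\begin{itemize}
\item[(G)] $\{\xi\}$, with $\alpha$ compact.
\item[(U)] $\{\xi,\eta\}$, with $\alpha$ complex, $\sigma_\eta=s\sigma_\xi s$ and $\sigma_\eta\alpha<0$.
\item[(T)] $\{\xi_+,\xi_-,\eta\}$, with $\alpha$ noncompact for $\xi_\pm$ and real for $\eta$, and $\sigma_\eta=s\sigma_{\xi_\pm}$.
\end{itemize}
In (U) and (T) the orbit $\eta$ is open in the block. Blocks of type (T) occur exactly when $X$ is not of minimal rank.

Let $\kappa_\xi$ be the sum of the positive compact roots minus the sum of the positive noncompact roots. Put
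\[Z_\xi=\{(a\,\kappa_\xi(z),z):a\in A_\xi,\ z\in\C^\times\}\subset T^\vee\times\C^\times,\qquad \Theta_\xi=\C[Z_\xi].\]
As a linear form on $\f t_\xi$, $\kappa_\xi$ is twice the trace on the stabilizer of $x_\xi$ in $\f n$, minus the trace on $\f n$. In the three types of blocks these forms satisfy, respectively,
\begin{equation}\label{kappa}
\langle\kappa_\xi,\alpha^\vee\rangle=2;\qquad \kappa_\eta=s\kappa_\xi;\qquad \kappa_{\xi_-}=s\kappa_{\xi_+}-2\alpha\ \text{ and }\ \kappa_\eta=\kappa_{\xi_\pm}|_{\f t_\eta}.
\end{equation}
In type (T), connectedness gives $\lambda\in X_*(T)^{\sigma_{\xi_\pm}}$ with $\langle\alpha,\lambda\rangle=1$. Put $u_\pm=v^{-\langle\kappa_{\xi_\pm},\lambda\rangle}\theta_\lambda$. Then $Z_{\xi_\pm}$ is the divisor $u_\pm=1$ in $Z_\eta$. The relation between $\kappa_{\xi_+}$ and $\kappa_{\xi_-}$ says that $u_+u_-=q\theta_{\alpha^\vee}$ on $Z_\eta$.

Write $\xi'\prec\xi$ if $w_{\xi'}<w_\xi$ in the Bruhat order. This holds whenever $\xi'$ lies in the boundary of $\xi$. Fix a rational inner product on $\f t$ that is invariant under $W$ and $\sigma_0$. For a regular dominant $\nu\in X_*(T)_\Q$ put
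\[\chi_\xi=\tfrac12(\nu-\sigma_\xi\nu).\]
We call $|\chi_\xi|$ the \emph{height} of $\xi$, and we speak of lower and higher orbits accordingly. We have $2|\chi_\xi|^2=|\nu|^2-(\nu,w_\xi\sigma_0\nu)$. So if $\xi'\prec\xi$, then $\xi'$ is lower than $\xi$. If $\xi'$ is lower than $\xi$, then $\f a_\xi\not\subset\f a_{\xi'}$.

Finally, $\f t_\xi$ lies in the Lie algebra of the stabilizer of $x_\xi$. This gives a map $\phi_\xi:\f t_\xi\to\f h/\!/H=\f t^{\sigma_0}/W_H$ over $\f t/W$. In type (G), $s$ fixes the pair $(\f t_\xi,\phi_\xi)$. In type (U) it exchanges the two pairs. In type (T) it exchanges the pairs of $\xi_+$ and $\xi_-$, and $\phi_\eta=\phi_{\xi_\pm}|_{\f t_\eta}$.

\begin{lemma}\label{inj}
The pair $(\f t_\xi,\phi_\xi)$ determines $\xi$.
\end{lemma}
\begin{proof}
Suppose $\xi$ and $\xi'$ have the same pair, and let $\zeta\in\f t_\xi$ be generic. Then $x_{\xi'}=gx_\xi$ for some $g\in Z_G(\zeta)$. All roots of $Z_G(\zeta)$ are real, so both points lie in the open Borel orbit of $Z_G(\zeta)x_\xi$.
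\end{proof}

\subsection{The dual space}\label{dual}

The dual group $G_X^\vee\subset G^\vee$ has maximal torus $A_X=A_{\xi_{\max}}$. It commutes with an $\f{sl}_2$-triple $(e,h,f)$ that is principal in the centralizer of $A_X$, and $h=\kappa_{\xi_{\max}}$. By \cite[\S\S3--4]{BZSV},
\[M^\vee=G^\vee\times^{G_X^\vee}V,\qquad V=S_X\oplus(\f g^\vee_e\cap\f g_X^{\vee\perp}).\]
Here $S_X$ is a symplectic representation, determined by the colours of even sphere type, and it has degree $1$. A vector of $h$-weight $j$ in $\f g^\vee_e$ has degree $j+2$. An element $z\in\C^\times$ acts by $(g,y)\mapsto(g\,h(z)^{-1},z\cdot y)$. The symplectic form and the moment map $\mu$ have degree $2$, and $\mu(1,0)=f$.

A restricted root has odd multiplicity exactly when it comes from a real root. Such restricted roots must therefore be orthogonal unless they are proportional. The table of multiplicities \cite[Ch.~X]{He} leaves the following simple factors of $(\f g,\f h)$. For $\f g_X^\vee$ see \cite{Na}. The centralizers are read off from the partitions, or from \cite{LT} in the exceptional cases.

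In the table, $E$ is the standard representation of $\f{sp}_{2n}$, $\wedge$ is the traceless part of $\wedge^2E$, and brackets give degrees. The summands of degree $1$ form $S_X$.

{\footnotesize
\[\begin{array}{l|l|l|l|l}
(\f g,\f h)&e&\f g_X^\vee&\text{nontrivial summands of }V&\text{degrees of trivial summands}\\ \hline
(\f g,\f g)&\text{principal}&0&&\text{twice the degrees of }W\\
(\f h\oplus\f h,\f h)&0&\f h^\vee&Ad[2]&\\
(\f{sl}_{2n},\f{sp}_{2n})&(2^n)&\f{sl}_n&Ad[4]&4\\
(\f{so}_{2n},\f{so}_{2n-1})&(2n-3,1^3)&\f{sl}_2&Ad[2n-2]&4,8,\dots,4n-8\\
(\f e_6,\f f_4)&D_4&\f{sl}_3&Ad[8]&4,12\\ \hline
(\f{sl}_{2n+d},\f s(\f{gl}_n\oplus\f{gl}_{n+d}))&(d,1^{2n})&\f{sp}_{2n}&\wedge[2],E[d+1],E[d+1]&2,4,\dots,2d\\
(\f{sp}_{4n+2d},\f{sp}_{2n}\oplus\f{sp}_{2n+2d})&(2d+1,2^{2n})&\f{sp}_{2n}&\wedge[4],E[2d+1],E[2d+3]&4\text{ and }4,8,\dots,4d\\
(\f{so}_{4n},\f{gl}_{2n})&(2^{2n})&\f{sp}_{2n}&\wedge[4],E[1],E[1]&4\\
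(\f{so}_{4n+2},\f{gl}_{2n+1})&(2^{2n},1^2)&\f{sp}_{2n}&\wedge[4],E[3],E[3]&2,4\\
(\f{so}_{2n+1},\f{so}_{2n})&(2n-2,1^2)&\f{sp}_2&E[1],E[2n-1]&4,8,\dots,4n-4\\
(\f{so}_{2n},\f{so}_{2n-2}\oplus\C),\ n\ge5&(2n-5,1^5)&\f{sp}_4&\wedge[2n-4],E[1],E[1]&4,8,\dots,4n-12\\
(\f e_6,\f{so}_{10}\oplus\C)&A_3&\f{sp}_4&\wedge[6],E[5],E[5]&2,4,8\\
(\f e_7,\f e_6\oplus\C)&D_4&\f{sp}_6&\wedge[8],E[1],E[1]&4,12\\
(\f f_4,\f{so}_9)&C_3&\f{sp}_2&E[5],E[11]&4,8,12
\end{array}\]}

The $\sigma$-fixed part of the centre of $\f g$ contributes trivial summands of degree $2$. The upper rows have minimal rank. In the lower rows $\rk\f g=\rk\f h$, and $V$ is built from Kato's exotic representation $\wedge^2E\oplus E\oplus E$ \cite{Ka}.

Let $\beta_1,\dots,\beta_k$ be the positive real roots of $\xi_{\max}$. They are the coroots of the long roots of the symplectic factors in the lower rows. The weights of the representations $E$ are $\epsilon_i^{\pm1}$, where $\epsilon_i=\beta_i^\vee/2$ is a character of $A_X$. Hence $G_X^\vee$ is the direct product of these symplectic groups and a connected group $G'$, which acts on $V$ by its adjoint representation plus a trivial one. In the representation ring of $A_X$,
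\begin{equation}\label{char}
V-\f g_X^\vee=(\rk G-2\dim A_X)+\sum_{i=1}^k\bigl(2\epsilon_i+2\epsilon_i^{-1}-\epsilon_i^2-\epsilon_i^{-2}\bigr).
\end{equation}

The group $Sp_{2n}$ has trivial generic stabilizer on $\wedge\oplus E\oplus E$. Its invariants are freely generated by $\operatorname{tr}a^j$ for $2\le j\le n$ and $\omega(y_1,a^jy_2)$ for $0\le j<n$ \cite{Sc}. Going through the rows, we obtain:
\begin{equation}\label{deg}
\f c:=M^\vee/\!/G^\vee=V/\!/G_X^\vee\ \text{ is an affine space whose degrees are twice those of }W_H .
\end{equation}

\subsection{The convolution construction}

Let $B^\vee$ be the Borel subgroup with the negative roots, and let $\f n^\vee$ be the nilradical of $\f b^\vee$. Put $\Lambda_B=\mu^{-1}(\f b^{\vee\perp})$ and $\tilde\Lambda_B=\mu^{-1}(\f n^{\vee\perp})$. Then $\Lambda=G^\vee\times^{B^\vee}\Lambda_B$, and similarly for $\tilde\Lambda$. Put
\[\cK=IM(K^{G^\vee\times\C^\times}(\Lambda))=K^{T^\vee\times\C^\times}(\Lambda_B),\qquad \tilde\cK=K^{T^\vee\times\C^\times}(\tilde\Lambda_B).\]

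Let $P_s^\vee$ be a minimal parabolic. The inclusion $j:\mu^{-1}(\f p_s^{\vee\perp})\to\Lambda_B$ is cut out by one component of $\mu$. Let $j^*$ be the Gysin map, and let $\partial_s$ be induction from $B^\vee$ to $P_s^\vee$ followed by restriction. After the twist by $IM$, the action of \cite[\S7.6]{CG} takes the following form. The subalgebra $\Theta$ acts by tensoring with characters, and
\begin{equation}\label{Ts}
T_s=q+q\,j_*\,\partial_s\,\theta_{-\alpha^\vee}\,j^*,\qquad j_*j^*=1-q^{-1}\theta_{\alpha^\vee},\qquad (1-\theta_{-\alpha^\vee})\partial_s=1-\theta_{-\alpha^\vee}\dot s .
\end{equation}
Placing the relative canonical bundle on the other factor of $St$ only conjugates this action by $\theta_{2\rho^\vee}$.

For a representation $U$ of a torus we write $e(U)=\prod(1-u^{-1})$, the product over its weights. We extend this multiplicatively to virtual representations.

\section{Modules with periods}\label{s3}

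Let $\cS_\xi\subset\Theta$ be the multiplicative set generated by the elements $\theta_\lambda-v^c$, with $c\in\mathbb Z$ and $\lambda$ nontrivial on $A_\xi$. Put $\Theta'_\xi=\cS_\xi^{-1}\Theta_\xi$. By Gauss's lemma, $\Theta'_\xi\cap\Theta_{\xi,\Bbbk}=\Theta_\xi$.

For a block of type (T), let $\mathcal E$ be the $\cS_{\xi_\pm}^{-1}\Theta_\Bbbk$-submodule of $\Theta'_{\xi_+,\Bbbk}\oplus\Theta'_{\xi_-,\Bbbk}\oplus\Theta'_{\eta,\Bbbk}$ generated by
\[e_+=\Bigl(1,0,\frac1{u_+-1}\Bigr),\qquad e_-=\Bigl(0,1,\frac1{u_--1}\Bigr),\qquad e_\eta=(0,0,1).\]
It carries a unique operator $T_s$ that satisfies \eqref{bern}, the quadratic relation, and $T_se_\pm=e_\mp+e_\eta$. Uniqueness is clear, and existence will follow from Section \ref{s4}.

\begin{defn}
A \emph{system of periods} on an $\cH_\Bbbk$-module $M$ is a family of $\Theta_\Bbbk$-linear maps $\pi_\xi:M\to\Theta'_{\xi,\Bbbk}$, for $\xi\in\Xi$, with the following properties.
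\begin{itemize}
\item[(P1)] The maps $\pi_\xi$ have no common kernel. For every generic regular dominant $\nu$ and every $\xi$:
\begin{itemize}
\item if $\pi_{\xi'}(m)=0$ for all $\xi'$ lower than $\xi$, then $\pi_\xi(m)\in\Theta_{\xi,\Bbbk}$;
\item there is $m_\xi$ with $\pi_\xi(m_\xi)=1$ and $\pi_{\xi'}(m_\xi)=0$ for every other $\xi'$ not higher than $\xi$.
\end{itemize}
\item[(P2)] In a block of type (G), $\pi_\xi(T_sm)=q\pi_\xi(m)$. In a block of type (U),
\begin{equation}\label{U}
\pi_\xi(T_sm)=\frac{q-1}{1-\theta_{-\alpha^\vee}}\,\pi_\xi(m)+q\,s(\pi_\eta(m)).
\end{equation}
In a block of type (T), the map $(\pi_{\xi_+},\pi_{\xi_-},\pi_\eta)$ takes values in $\mathcal E$ and commutes with $T_s$.
\end{itemize}
\end{defn}

Property (P2) implies that if all periods of $m$ in a block vanish, then so do those of $T_sm$. For $\pi_\eta$ in type (U), apply \eqref{U} to $T_sm$.

\begin{theorem}\label{unique}
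If $M$ and $M'$ have systems of periods, then there is a unique isomorphism of $\cH_\Bbbk$-modules $M\cong M'$ that preserves the periods.
\end{theorem}

\begin{proof}
For $n=(m,m')\in M\oplus M'$ put $\pi_\xi(n)=\pi_\xi(m)-\pi_\xi(m')$. These maps satisfy (P2). We prove the following claim by induction on the length of $w_\eta$:
\[\text{if }\pi_\xi(n)=0\text{ for all }\xi\prec\eta,\text{ then }\pi_\eta(n)\in\Theta_{\eta,\Bbbk}.\]

Suppose first that $\eta$ is the open member of a block $\{\xi,\eta\}$ of type (U). Put $s'=\sigma_0s\sigma_0$. Then $w_\xi=sw_\eta s'$ has length $\ell(w_\eta)-2$, and the Bruhat interval below $w_\eta$ is stable under multiplication by $s$ on the left and by $s'$ on the right. So if $\xi'\prec\xi$, every member of the block of $\xi'$ is $\prec\eta$. Hence $\pi_{\xi'}(T_sn)=0$. By induction $\pi_\xi(T_sn)$ is regular, and by \eqref{U} it equals $q\,s(\pi_\eta(n))$.

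Now suppose that $\sigma_\eta$ makes no complex simple root negative. The product of $\sigma_\eta$ with the reflections in the real simple roots preserves the positive roots, so it is $\sigma_0$. Thus all positive real roots are simple, and the dominant elements of $\f t_\eta$ span $\f t_\eta$. Choose $\nu$ close to a generic dominant element of $\f t_\eta$. Then every $\xi$ lower than $\eta$ has $\f a_\xi\subsetneq\f a_\eta$.

If $d\in\Theta$ vanishes on all these $Z_\xi$, then (P1) for $M$ and $M'$ shows that $d\,\pi_\eta(n)$ is regular. So a polar divisor of $\pi_\eta(n)$ is some $Z_\xi$ with $\f a_\xi$ of codimension one in $\f a_\eta$. In that case $\sigma_\xi\sigma_\eta\in W$ is the reflection in a real root $\alpha$, which is simple.

Consider the block $\{\xi_+,\xi_-,\eta\}$ of $\alpha$. We have $A_\xi=A_{\xi_\pm}$, so no element of $\cS_{\xi_\pm}$ vanishes identically on $Z_\xi$. Write the periods of $n$ in this block as $g_+e_++g_-e_-+ge_\eta$. Since $\xi_\pm\prec\eta$, the coefficient $g_\pm$ vanishes on $Z_{\xi_\pm}$, so it is divisible by $u_\pm-1$ on $Z_\eta$. Therefore $\pi_\eta(n)$ has no pole along $Z_\xi$. This proves the claim.

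Let $\Gamma\subset M\oplus M'$ be the common kernel of the periods. It is an $\cH_\Bbbk$-submodule by (P2), and it meets $M$ and $M'$ trivially by (P1). Given $m'\in M'$, start with $(0,m')$ and run through $\Xi$ in order of increasing height. By the claim, at each step a $\Theta_\Bbbk$-multiple of $m_\xi\in M$ cancels the period $\pi_\xi$. So $\Gamma$ maps onto $M'$. By symmetry it maps onto $M$, so it is the graph of the required isomorphism.
\end{proof}

The next lemma recovers integral forms from the periods.

\begin{lemma}\label{lattice}
Let $M$ have a system of periods, and let $c_\xi\in\Bbbk^\times$. Let $M_0\subset M$ be a $\Theta$-submodule with $\pi_\xi(M_0)\subset c_\xi\Theta'_\xi$ for all $\xi$. Assume that $M_0$ contains the elements $c_\xi m_\xi$ for some family $m_\xi$ as in (P1). Then these elements generate $M_0$, and
\[M_0=\{m\in M:\pi_\xi(m)\in c_\xi\Theta'_\xi\text{ for all }\xi\}.\]
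\end{lemma}
\begin{proof}
Let $m\neq0$ belong to the right side, and let $\pi_\xi(m)$ be a lowest nonzero period. It lies in $c_\xi\Theta'_\xi\cap\Theta_{\xi,\Bbbk}=c_\xi\Theta_\xi$. Subtract a $\Theta$-multiple of $c_\xi m_\xi$ and repeat.
\end{proof}

\section{Iwahori orbits and the module $S(X)^I$}\label{s4}

The split pair $(G,\sigma)$ is defined over $\mathbb Z[1/2]$. We obtain the points $x_\xi\in X(\cO)$ from the closed orbits by elements of $N_G(T)$ and Cayley transforms. The stabilizers in $B$ are split and connected, so each $\xi(F)$ is a single $B(F)$-orbit.

By \cite[Theorem 3.3]{Sh24}, the $I$-orbits are represented exactly once by the points $x=\varpi^\lambda x_\xi$, with $\xi\in\Xi$ and $\lambda\in X_*(T)/X_*(T)^{\sigma_\xi}$. These orbits remain distinct over extensions of $F$. We have $r(x)=r(\xi)$, and we write $1_\xi$ for $1_{x_\xi}$.

We recall the action on $M_q$ from \cite[Theorems 1.3, 1.5 and \S8]{Sh24}. Elements of length zero permute the basis and preserve $r$. For each affine simple reflection, connectedness again leaves only the three types of blocks, and
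\begin{equation}\label{LV}
\text{(G) }T_s1_\xi=q1_\xi,\qquad\text{(U) }T_s1_\xi=1_\eta,\qquad\text{(T) }T_s1_{\xi_\pm}=1_{\xi_\mp}+1_\eta .
\end{equation}
The quadratic relation gives the remaining formulas. In type (T) it gives $T_s1_\eta=(q-2)1_\eta+(q-1)(1_{\xi_+}+1_{\xi_-})$. The function $r$ is constant in type (U) and increases by one in type (T). Hence $M_q^\dagger$ is an $\cH$-module.

The module $M_q$ does not depend on $F$. It is finitely generated over $\cH$, by induction on the length of an orbit as in \cite[\S5]{Sh24}. So it is finitely generated over $\Theta$.

\begin{prop}\label{aut}
The module $M_{q,\Bbbk}$ has a system of periods with $m_\xi=1_\xi$. It satisfies $\pi_\xi(M_q)\subset\Theta'_\xi$ and $\pi_\xi(M_q^\dagger)\subset(q-1)^{-r(\xi)}\Theta'_\xi$.
\end{prop}

\begin{proof}
\emph{Step 1: horocycle integrals.} Take $F=\Q_p$ with $p$ large, and $v=\sqrt p$. We use the isomorphism of $S(X)^I$ with the $T(\cO)$-invariants of the Jacquet module $S(X)_N$ \cite{Ca}. There $\theta_\lambda$ acts as $v^{\langle2\rho,\lambda\rangle}\varpi^\lambda$.

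The orbit $Nx_\xi$ is closed, because $X$ is affine. Let $J_\xi(m)$ be the integral of $m$ over it, normalized so that $N(\cO)x_\xi$ has volume $1$. For $\lambda$ fixed by $\sigma_\xi$, a change of variables gives $J_\xi(\theta_\lambda m)=v^{\langle\kappa_\xi,\lambda\rangle}J_\xi(m)$. So
\[\hat\pi_\xi(m)=\sum_{\lambda\in X_*(T)/X_*(T)^{\sigma_\xi}}J_\xi(\theta_{-\lambda}m)\,\theta_\lambda\]
is a well defined formal series on $Z_\xi$, and $\hat\pi_\xi$ is $\Theta$-linear. Reduction modulo $p$ shows that $\hat\pi_\xi(1_\xi)=1$, and that $\hat\pi_\xi(1_{\xi'})=0$ unless $\xi'\subset\overline\xi$.

These integrals make sense for generic $q$. Indeed, let $t=\varpi^\lambda$ with $\lambda$ dominant. Then
\[(T_tm)(tx_\xi)=\int_{t^{-1}N(\cO)t}m(nx_\xi)\,dn .\]
For $m=1_x$ and $\lambda$ deep enough in the dominant cone, this equals $p^cJ_\xi(m)$. Here $p^c$ is the volume of the stabilizer of $x_\xi$ in $t^{-1}N(\cO)t$. Neither $c$ nor the required depth depends on $p$, since the closed embedding $Nx_\xi\to X$ is defined over some $\mathbb Z[1/n]$. Thus $J_\xi$ comes from an $R$-linear map $M_q\to R$, and this map sends $M_q^\dagger$ to $(q-1)^{-r(\xi)}R$.

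\emph{Step 2: the filtration.} Choose a total order on $\Xi$ that refines the closure order. Put $M^{\ge\xi}=\sum_{\xi'\ge\xi}\Theta1_{\xi'}$. The geometric lemma \cite{BZ} filters $S(X)_N$ by the Borel orbits. By Step 1, at $v=\sqrt p$ this filtration is generated by the $1_\xi$. So at $v=\sqrt p$ the $1_\xi$ generate everything, and the ideal of $Z_\xi$ kills the graded piece at $\xi$.

All modules involved are finitely generated over $\Theta$. By generic freeness over $R$, both statements hold over $\Bbbk$. Since $\hat\pi_\xi(1_\xi)=1$, the graded piece at $\xi$ is $\Theta_{\xi,\Bbbk}$. In particular, for a closed union $D$ of orbits, the common kernel of the $\hat\pi_\xi$ with $\xi\subset D$ is $\sum_{\xi\not\subset D}\Theta_\Bbbk1_\xi$.

If $\xi'$ is lower than $\xi$, then $A_\xi\not\subset A_{\xi'}$. So some $d\in\cS_\xi$ vanishes on $Z_{\xi'}$ for all lower $\xi'$. Then $\hat\pi_\xi(dm)$ is a finite sum, and we define $\pi_\xi(m)=\hat\pi_\xi(dm)/d$. This does not depend on $d$ or $\nu$. Property (P1) and the two integrality statements follow.

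\emph{Step 3: reduction of (P2) to the block.} Let $b$ be a block, let $\xi$ be a closed member of it, and put $D=\overline b\setminus b$. We claim that $\f a_\xi\not\subset\f a_{\xi'}$ for all $\xi'\subset D$.

In type (U) this holds for $\eta$ in place of $\xi$, because $\xi'\prec\eta$. It then holds for $\xi$, because $s$ permutes the spaces $\f a_{\xi'}$. In the other types $\f a_\xi\subset\alpha^\perp$, and $\f a_{\xi'}\cap\alpha^\perp$ is constant on blocks. Every block in $D$ meets the boundary of $\xi$, since $\overline b=P_s\overline\xi$. The claim follows.

So there is an $s$-invariant $d\in\cS_\xi$ that vanishes on every $Z_{\xi'}$ with $\xi'\subset D$. It commutes with $T_s$. Hence it suffices to check (P2) on $\sum_{\xi'\not\subset D}\Theta_\Bbbk1_{\xi'}$. The terms with $\xi'\not\subset\overline b$ form a $T_s$-stable submodule on which the periods of $b$ vanish. We may therefore work with the quotient, which is generated by the $1_{\xi'}$ with $\xi'\in b$.

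\emph{Step 4: the three types.} Type (G) follows from \eqref{bern}, \eqref{kappa} and \eqref{LV}.

In type (U), the map $m\mapsto\pi_\xi(T_sm)-\frac{q-1}{1-\theta_{-\alpha^\vee}}\pi_\xi(m)$ is $s$-semilinear by \eqref{bern}. Since $Z_\eta\not\subset Z_\xi$, it is determined by its value at $1_\eta$. That value is $q$, which gives \eqref{U}.

In type (T), take $\lambda$ as in Subsection \ref{orbits}. Pass to the Jacquet module of $S(b(F))$ along $P_s$. It is a representation of the Levi subgroup, induced from an unramified character of $T^{\sigma_{\xi_\pm}}$. The element $\dot s\varpi^\lambda$ normalizes the Iwahori subgroup of the Levi. It carries the Iwahori orbit of $x_{\xi_\pm}$ to that of $x_{\xi_\mp}$, because $\varpi^\lambda$ fixes $x_{\xi_\pm}$. The operator $\theta_\lambda$ is a scalar multiple of $T_sT_{\dot s\varpi^\lambda}$. So it sends $1_{\xi_\pm}$ to a multiple of $T_s1_{\xi_\mp}=1_{\xi_\pm}+1_\eta$. Applying $\hat\pi_{\xi_\pm}$ determines the scalar, and we find that
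\begin{equation}\label{rel}
(u_\pm-1)1_{\xi_\pm}-1_\eta\quad\text{has vanishing periods on all orbits in }\overline b .
\end{equation}
This holds for all large $p$, hence generically. So $1_{\xi_\pm}$ and $1_\eta$ have periods $e_\pm$ and $e_\eta$, and \eqref{LV} finishes the proof.
\end{proof}

\section{Borel orbits and irreducible components}\label{s5}

\subsection{Fixed loci}

Let $A\subset T^\vee$ be a subtorus, let $L$ be its centralizer, and put $B_L=B^\vee\cap L$. Let $Y$ be a connected component of $(M^\vee)^A$. Then $Y\cong L\times^CV^{A'}$, where $A'\subset A_X$ is a conjugate of $A$ and $C$ is its centralizer in $G_X^\vee$. By homogeneity, $\mu(Y)\subset(\f l/\f a)^*$.

Call $(A,Y)$ \emph{admissible} if $L/A$ has finite generic stabilizer on $Y$. Equivalently, $\mu:Y\to(\f l/\f a)^*$ is dominant. This holds as soon as some $y\in Y\cap\tilde\Lambda_B$ has finite stabilizer in $B_L/A$, because $Y\cap\tilde\Lambda_B\to\f a^\perp$ is then smooth at $y$.

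For $J\subset\{1,\dots,k\}$ put $A_J=\bigcap_{i\notin J}\ker\epsilon_i\subset A_X$.

\begin{lemma}\label{adm}
The pair $(A,Y)$ is admissible if and only if $A'=A_J$ for some $J$. In that case the generic stabilizer is $A$, and $\dim Y=\dim L/A+\rk L/A$. If $(A_1,Y_1)$ is also admissible, with $A\subset A_1$ and $Y_1\subset Y$, then $\f a_1$ is spanned by $\f a$ and by roots orthogonal to $\f a$.
\end{lemma}
\begin{proof}
Let $J$ be the set of $i$ such that $\epsilon_i$ is nontrivial on $A'$. The group $C$ is the product of a Levi subgroup of $G'$, general linear groups, and symplectic groups. Up to trivial summands, the first two kinds of factor act on $V^{A'}$ by their adjoint representations, and the third acts by $\wedge\oplus E\oplus E$. So the generic stabilizer is conjugate to $A_J$. The dimension follows from \eqref{char}. For the last statement, conjugate $A$ and $A_1$ into $A_X$ simultaneously, and note that $\f a_J$ is spanned by $\f a_\emptyset$ and the $\beta_i$ with $i\in J$.
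\end{proof}

The space $\f a_J$ is the $(-1)$-eigenspace of $\sigma_{\xi_{\max}}\prod_{i\notin J}s_{\beta_i}$. So every admissible $A$ determines an involution in $W\sigma_0$, and we can speak of its real, imaginary and complex roots. The imaginary roots are the coroots of $L$.

Fix an admissible pair. For a parabolic subgroup $P\supset B_L$ of $L$, with nilradical $\f n_P$, put
\[\cC_P=L\times^P\{y\in Y:\mu(y)|_{\f n_P}=0\}\ \subset\ Y\times L/P .\]
An ample rational character of $P$ that is trivial on $A$ defines a semistable locus $\cC_P^{ss}$. The stabilizer of a closed orbit in $\cC_P^{ss}$ is reductive, so it meets the unipotent radical of $P$ trivially. Hence that radical acts freely on the whole fibre of $\cC_P^{ss}$ over $P\in L/P$, and $\cC_P^{ss}$ is smooth. The quotient $\cC_P^{ss}/\!/L$ is projective over $Y/\!/L$. So each of its points has a limit under $\C^\times$ as $z\to0$.

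\begin{lemma}\label{luna}
Suppose that for every closed orbit $Lx$ over a $\C^\times$-fixed point of the quotient, the invariants of the slice representation $N_x$ are generated in positive degrees. Then the connected components of $\cC_P^{ss}$ are the varieties $(L\times\C^\times)\times^{S_x}N_x$, where $S_x$ is the stabilizer of $x$ in $L\times\C^\times$. If $x$ lies over $P\in L/P$, we may take $N_x$ inside the fibre over $P$.
\end{lemma}
\begin{proof}
By Luna's slice theorem \cite{Lu1}, each fixed point attracts a neighbourhood. So the basins of attraction are the connected components of the quotient, and they are affine. The preimage of a basin is smooth and affine, with a unique closed $L\times\C^\times$-orbit. By \cite[III.1]{Lu1} it is a homogeneous vector bundle over that orbit.

Every $S_x$-orbit in $N_x$ has $0$ in its closure, so $N_x$ maps into the big cell of $L/P$. Translating by the opposite unipotent radical moves $N_x$ into the fibre.
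\end{proof}

\begin{prop}\label{stable}
Take $P=B_L$. The locus $\cC_P^{ss}$ does not depend on the ample character, and it contains the fibre of $\cC_P\to\f a^\perp$ over a generic point. Each of its components is isomorphic to $L/A\times\f a^\perp$.
\end{prop}
\begin{proof}
Consider a closed orbit. The identity component of its stabilizer is a torus $A_1\supset A$, which we may take in $T^\vee$. The ample character is trivial on $A_1$, and $A_1$ is part of an admissible pair. The character is regular, so Lemma \ref{adm} forces $A_1=A$. Thus semistability equals stability throughout the ample cone, and the stable locus is constant.

Over a generic point of $\f a^\perp$ the stabilizers in $L/A$ are trivial. So the orbits are closed in $Y\times L/P$, and they are semistable.

The map $\cC_P^{ss}\to\f a^\perp$ is smooth, of relative dimension $\dim L/A$ by Lemma \ref{adm}. So each slice representation is $\f a^\perp$, in degree $2$, and the stabilizer in $L$ acts trivially on it. That stabilizer is then the generic one, namely $A$. Now apply Lemma \ref{luna}.
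\end{proof}

Let $\Xi^\vee$ be the set of all these components, for all admissible pairs. To $\xi\in\Xi^\vee$ we attach $A_\xi$, $\f t_\xi=\f a_\xi^\perp$, the involution $\sigma_\xi$, and the following data.
\begin{itemize}
\item The fibre $\tilde O_\xi\cong B_L/A\times\f t_\xi$ of the component over the base flag, and its zero fibre $O_\xi$. These are open in $\tilde\Lambda_B^A$ and $\Lambda_B^A$ respectively.
\item The stabilizer $Z_\xi^\vee\subset T^\vee\times\C^\times$ of a suitable point $y_\xi\in O_\xi$. It has the form $\{(a\,\kappa_\xi^\vee(z),z):a\in A_\xi\}$.
\item The map $\phi_\xi:\f t_\xi\to\f c$ over $\f t/W$ induced by $\tilde O_\xi\to\f c$.
\end{itemize}

\begin{lemma}\label{inj2}
The pair $(\f t_\xi,\phi_\xi)$ determines $\xi\in\Xi^\vee$.
\end{lemma}
\begin{proof}
Suppose $\xi$ and $\xi'$ have the same pair. Let $\zeta\in\f t_\xi$ be generic, and take $y\in\tilde O_\xi$ and $y'\in\tilde O_{\xi'}$ with moment $\zeta$. Their $L$-orbits are closed, so their $G^\vee$-orbits are closed \cite{Lu2}. Hence $y'=gy$ with $g\in Z_{G^\vee}(\zeta)$.

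The derived group of $Z_{G^\vee}(\zeta)$ has type $A_1^{|J|}$. The subgroup $SL_2^J\subset G_X^\vee$ fixes $V^{A_J}$, so the stabilizer of $y$ contains a conjugate of it. This stabilizer lies in $Z_{G^\vee}(\zeta)$, so it contains the whole derived group. Thus $y'\in T^\vee y$.
\end{proof}

\subsection{Blocks}

Let $s=s_\alpha$ be simple. If $\alpha$ is complex for $\xi\in\Xi^\vee$, then $\dot sO_\xi=O_{s\xi}$ for some $s\xi\in\Xi^\vee$, and all the data are transported by $s$. We call $\{\xi,s\xi\}$ a block of type (U).

\begin{prop}\label{blocks}
The elements of $\Xi^\vee$ for which $\alpha$ is imaginary or real are partitioned into blocks of two types.
\begin{itemize}
\item[(G)] $\{\xi\}$, with $\alpha$ imaginary. Here $\phi_\xi\circ s=\phi_\xi$, and $O_\xi$ is disjoint from $\mu^{-1}(\f p_s^{\vee\perp})$.
\item[(T)] $\{\xi_+,\xi_-,\eta\}$. Here $\xi_\pm$ come from one pair $(A,Y)$ for which $\alpha$ is imaginary, and $\f a_\eta=\f a+\C\alpha$. We have $\phi_{\xi_-}=\phi_{\xi_+}\circ s$ and $\phi_\eta=\phi_{\xi_\pm}|_{\f t_\eta}$.
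\end{itemize}
In type (T), let $S=SL_2\cdot Z_\eta^\vee$, where $SL_2$ is the root subgroup of $\alpha^\vee$. There is a symplectic representation $U=U_+\oplus U_-$ of $S$ with two-dimensional Lagrangian summands. Their highest weights $u_\pm$ satisfy $u_+u_-=q\theta_{\alpha^\vee}$. An open subset of $\Lambda_B\cap Y$ is induced from
\[\Lambda_U=U_+\cup U_-\cup U_0,\]
where $U_0$ is the sum of the two lowest weight lines, and this identification is compatible with the operators in \eqref{Ts}. The origin corresponds to $y_\eta$. The set $U_\pm\setminus U_0$ corresponds to $O_{\xi_\pm}$, so $Z_{\xi_\pm}^\vee=\{u_\pm=1\}$.
\end{prop}

\begin{proof}
Fix an admissible pair for which $\alpha$ is imaginary. Put $P=P_s^\vee\cap L$, with Levi subgroup $L_P$. Choose a generic ample character $\nu_0$ of $P/A$. For characters of $B_L$ near $\nu_0$, the stable locus of $\cC_{B_L}$ maps into $\cC_P^{ss}$. Over a generic point of $\f a^\perp$ the map $\cC_{B_L}\to\cC_P$ identifies the fibres. So the elements $\xi$ above a component of $\cC_P^{ss}$ correspond to the orbits in its generic fibre.

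Let $x=(y,P)$ have a closed orbit lying over a $\C^\times$-fixed point. Then $\mu(y)|_{\f l_P}$ is nilpotent. We may assume that $S_x\subset L_P\times\C^\times$, and that a maximal torus $A_1$ of the stabilizer $L_x$ lies in $T^\vee$. After conjugation we may also assume $y\in\Lambda_B$. Then $A_1$ is part of an admissible pair, and $\nu_0$ is trivial on it. By Lemma \ref{adm} and the genericity of $\nu_0$, either $A_1=A$ or $\f a_1=\f a+\C\alpha$.

\emph{Case $A_1=A$.} The slice $N_x$ has dimension $\rk L/A$. The moment map of $P/A$ is a submersion at $y$, so $N_x$ surjects onto the normal space to the coadjoint orbit of $\mu(y)$ in $(\f l_P/\f a)^*$. This forces $\mu(y)|_{\f l_P}$ to be regular nilpotent. It also identifies $N_x$ with the tangent space of $\f a^\perp/s$ at $0$, which has positive degrees.

\emph{Case $\f a_1=\f a+\C\alpha$.} As a representation of $A_1$, we have $N_x=T_yY-\f l+\f l_x$. By \eqref{char}, the nontrivial weights of $T_yY-\f l$ are $2\epsilon+2\epsilon^{-1}-\epsilon^2-\epsilon^{-2}$, where $\epsilon^2=\theta_{\alpha^\vee}$. Since $N_x$ is an actual representation, $\f l_x=\f a\oplus\f{sl}_2$. Hence $N_x=U\oplus N_0$, where $U\cong\C^2\oplus\C^2$ and $SL_2$ acts trivially on $N_0$.

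The point $y$ is semistable for the centralizer of $A_1$, so it lies in some $O_\eta$ with $A_\eta=A_1$. Proposition \ref{stable} for this centralizer shows that $L_x=SL_2\cdot A$ and $S_x=S$. The central part of the moment map identifies $N_0$ with $\f t_\eta$, in degree $2$. The space $U$ is the symplectic slice, so its form has degree $2$. Choose an $S$-stable Lagrangian splitting $U=U_+\oplus U_-$. Then $u_+u_-=q\theta_{\alpha^\vee}$, and the generating invariant $\Delta:U_+\times U_-\to\C$ has degree $2$.

Lemma \ref{luna} now applies. In the first case the component has quotient $\f a^\perp/s$, and its central fibre is $Lx$. This gives a block of type (G).

In the second case, the central part of $\mu$ is linear in $\Delta$ and the coordinates of $N_0$. After a change of coordinates it is the projection to $N_0$. The $\f{sl}_2$-part is a combination of the three quadratic covariants of $U$, with coefficients that are polynomials in $\Delta$ and on $N_0$. Its quadratic term on $U$ is the linear moment map. By homogeneity, its determinant is a nonzero constant times $\Delta^2$.

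So there are two orbits over a generic point of $\f a^\perp$, and they are distinguished by the sign of $\Delta$. This gives $\xi_\pm$ and the statements about $\phi$. On the locus $\Delta=0$ in $U$, the map $\mu$ equals the linear moment map. Hence the part of $\Lambda_B\cap Y$ over this component is induced from $\Lambda_U$, with the same function cutting out $j$. Its only free $B_L/A$-orbits come from $U_\pm\setminus U_0$, so these are the $O_{\xi_\pm}$.

Finally, let $\alpha$ be real for $\eta$. The torus $A$ with $\f a=\f a_\eta\cap\alpha^\perp$, together with the component $Y$ containing $y_\eta$, is admissible by Lemma \ref{adm}. The point $(y_\eta,P)$ is $\nu_0$-semistable for the centralizer of $A_\eta$. It is then semistable for $L$, because an optimal destabilizing cocharacter could be chosen to commute with $A_\eta$ \cite{Ke}. So it lies in a component of the second kind. Being fixed by $A_\eta$, it lies in the closed orbit of the central fibre.
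\end{proof}

\subsection{Comparison with the Borel orbits}

\begin{prop}\label{bij}
There is a bijection $\Xi\cong\Xi^\vee$ that preserves the involutions and the blocks, and under which $Z_\xi=Z_\xi^\vee$.
\end{prop}

\begin{proof}
\emph{Step 1: $\f c\cong\f t^{\sigma_0}/W_H$ over $\f t/W$.} The involution of $A_\emptyset$ has no real roots, so it is conjugate to $\sigma_0$. Choose $\xi\in\Xi^\vee$ with $\sigma_\xi=\sigma_0$. The generic stabilizer on $M^\vee$ is conjugate to $A_\emptyset$, so $\phi_\xi$ is dominant. Since $\f c$ is normal and lies over $\f t/W$, Galois theory gives $\f c=\f t^{\sigma_0}/W'$ for a subgroup $W'\subset W^{\sigma_0}$. By \eqref{deg}, $W'$ is a reflection group with the same degrees as $W_H$. We show that it is conjugate to $W_H$, one simple factor at a time.

In the upper rows of the table $W_H=W^{\sigma_0}$, and it suffices to compare orders.

In the lower rows of types $A$, $D$ and $E$, the degrees determine the conjugacy class, with the one exception $A_{2n-1}\subset D_{2n}$. In that case the invariant $\omega(y_1,y_2)$ has degree $2$ and vanishes on $V^{A_X}$. So a conjugate of $W'$ fixes a nonzero vector in the span of the real roots $e_{2i-1}+e_{2i}$. The only vectors in that span with stabilizer of type $A_{2n-1}$ are the multiples of $\sum\pm(e_{2i-1}+e_{2i})$. Their stabilizers are conjugate to $W_H$.

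In types $B$, $C$ and $F_4$ the roots $\beta_i$ are short. So a long simple root never gives a block of type (T). By Proposition \ref{blocks}, applied to the $W$-translates of $\xi$, the group $W'$ contains all long reflections. In type $B_n$ it is then $W(D_n)$, by its order. In type $F_4$ it contains $W(D_4)$ with index two, so it is conjugate to $W(B_4)$. In type $C$ it is a product of groups $W(C_{n_j})$, and the degrees determine the $n_j$.

\emph{Step 2: the bijection.} By Lemmas \ref{inj} and \ref{inj2}, both $\Xi$ and $\Xi^\vee$ embed in the set of pairs consisting of a subspace of $\f t$ and a lift of it to $\f c$. Both images are stable under $W$. We show that they agree, by induction on the length of $w_\eta$.

The pairs with subspace $\f t^{\sigma_0}$ form a single $W^{\sigma_0}$-orbit, so they all occur in both sets. Any other element $\eta$ of either set is the member $\eta$ of a block of type (U) or (T). The remaining members lie in the other set by induction. In type (U) we apply $s$. In type (T), $s$ moves $\xi_+$, so the block of $\xi_+$ in the other set also has type (T). Its third member has the same pair as $\eta$.

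\emph{Step 3: the shifts.} The $\kappa_\xi^\vee$ also satisfy \eqref{kappa}. In type (G) this is because $\mu(y_\xi)$ has a nonzero component of weight $q\theta_{-\alpha^\vee}$. In type (T) it follows from $u_+u_-=q\theta_{\alpha^\vee}$. So the linear forms $d_\xi=\kappa_\xi^\vee-\kappa_\xi$ on $\f t_\xi$ are $W$-equivariant, and they are compatible with restriction in blocks of type (T). Hence $d_\xi=\delta\circ\phi_\xi$ for a single character $\delta$ of $\f h$. We may view $\delta$ as an invariant of degree $2$ on $V$.

For $A=A_X$, the variety $L\times^{A_X}V^{A_X}$ is the Whittaker space of $L/A$. It meets $\Lambda_B$ in the single orbit of $(1,0)$, which is fixed by $(h(z),z)$. So $d_{\xi_{\max}}=0$, and $\delta$ vanishes on $V^{A_X}$. By the table, $\delta$ is a combination of the pairings $E[1]\otimes E[1]\to\C$.

Consider a row containing $E[1]\oplus E[1]$. There $\xi_{\max}$ has a real simple root $\alpha$. In its block, all imaginary roots of $\xi_\pm$ other than $\pm\alpha$ are orthogonal to $\alpha$. So $\kappa_{\xi_+}=\kappa_{\xi_-}$. The weights $\epsilon^{\pm1}$ do not occur in $\f g^\vee$, so $U$ has the weights of $E[1]\oplus E[1]$. Thus $u_+=u_-$ on the dual side as well. Therefore $d_{\xi_+}=d_{\xi_-}=s\,d_{\xi_+}$, and $\delta$ vanishes on a noncompact coroot of this factor. The centre of $\f h$ acts nontrivially on every noncompact root space, so $\delta$ is zero on this factor. Hence $\delta=0$.
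\end{proof}

From now on we identify $\Xi^\vee$ with $\Xi$. The characters $u_\pm$ of Proposition \ref{blocks} are then those of Subsection \ref{orbits}.

\subsection{The stratification}

Fix a generic regular dominant $\nu$. Using the inner product, regard $\chi_\xi$ as a rational cocharacter of $A_\xi$. Subscripts such as $<0$ refer to $\chi_\xi$-weights. The \emph{moving part} of a representation is the complement of its $A_\xi$-invariants.

\begin{prop}\label{strat}
There is a partition of $\Lambda_B$ into smooth irreducible $B^\vee\times\C^\times$-stable varieties $C_\xi\supset O_\xi$ of dimension $\frac12\dim M^\vee$. If $\Xi$ is ordered by height, then the initial unions of strata are open. The group $K^{T^\vee\times\C^\times}(C_\xi)$ is free over $\Theta_\xi$, generated by the structure sheaf. The moving part of the tangent space of $C_\xi$ at $y_\xi$ is
\begin{equation}\label{tan}
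t_\xi=\f b^\vee_{>0}+(T_{y_\xi}M^\vee)_{<0}-q\,(\f b^{\vee*})_{<0},
\end{equation}
and this class does not depend on $\nu$. Except for the dimension, the same statements hold for a partition of $\tilde\Lambda_B$ into varieties $\tilde C_\xi\supset\tilde O_\xi$.
\end{prop}

\begin{proof}
We use the Kirwan--Ness stratification of $M^\vee\times\cB$ for the line bundle $\nu$; see \cite{Ki} and \cite[\S2.1]{HL}. A stratum is given by a rational cocharacter $\chi$ and a component $Z$ of its fixed locus. Let $Z^{ss}\subset Z$ be the semistable locus for the centralizer of $\chi$ and the linearization $\nu-\chi$. Let $Z^-$ be the set of points flowing to $Z^{ss}$ under $\chi(t)$ as $t\to\infty$. The stratum is $G^\vee\times^{P_\chi}Z^-$, where $P_\chi$ has Lie algebra $\f g^\vee_{\le0}$. Its boundary lies in strata with larger $|\chi|$.

We may assume that $Z$ meets the fibre over the base flag. Take a closed orbit in $Z^{ss}\cap\tilde\Lambda$. The identity component of its stabilizer is a torus $A$ that contains $\chi$ and is part of an admissible pair $(A,Y)$. The character $\nu-\chi$ is trivial on $A$, so $\chi$ is the projection of $\nu$ to $\f a$. Since $\nu$ is generic, $\chi$ and $A$ have the same fixed points and the same centralizer. So $Z^{ss}\cap\tilde\Lambda$ is the locus of Proposition \ref{stable}. Conversely, each such locus arises in this way. Splitting it into components gives strata $G^\vee\times^{B^\vee}\tilde C_\xi$ of $\tilde\Lambda$, with $\chi=\chi_\xi$. Their zero fibres define the $C_\xi$.

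The stabilizer $\f b^\vee_y$ of $y=y_\xi$ lies in $\f g^\vee_{\le0}$, and its part of weight zero is $\f a_\xi$. By symplectic duality, $d\mu$ maps $(T_yM^\vee)_{\le0}$ onto $((\f b^\vee/\f a_\xi)^*)_{\le0}$. On $Z^-$ the equations of $\Lambda$ and $\tilde\Lambda$ take values in the corresponding subbundles. So they are transverse along the fixed locus. Thus $Z^-\cap\Lambda$ and $Z^-\cap\tilde\Lambda$ are smooth, and they are affine space bundles over their fixed loci. The components of those fixed loci are $L/A$ and $L/A\times\f t_\xi$. This gives the $K$-groups and \eqref{tan}. The dimension follows from \eqref{tan} and Lemma \ref{adm}.

It remains to prove the independence of $\nu$. Up to the moving part of $\f b^\vee$, the class $t_\xi$ is the negative part of the virtual representation $T_yM^\vee-\f b^\vee-q\f b^{\vee*}$. Let $\gamma$ be a weight of $A_\xi$ whose sign on $\chi_\xi$ changes with $\nu$. The point $y$ does not depend on $\nu$, so neither $\gamma$ nor $-\gamma$ is a weight of $\f b^\vee_y$. Hence in weight $\gamma$ the complex $\f b^\vee\to T_yM^\vee\to q\f b^{\vee*}$ has only middle cohomology. So the $\gamma$-part of our class is an actual representation. Its dimension is the multiplicity of $\gamma$ in $V-\f g_X^\vee$. By \eqref{char} this vanishes unless $\gamma$ is proportional to a real coroot. But real coroots have constant sign on $\chi_\xi$.
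\end{proof}

\section{The module $K^{G^\vee\times\C^\times}(\Lambda)$}\label{s6}

Let $\res_\xi:\cK\to\Theta_\xi$ be the restriction with supports from $M^\vee$ to $(M^\vee)^{A_\xi}$, followed by restriction to the open subset $O_\xi$ of $\Lambda_B^{A_\xi}$. Let $N_\xi$ be the moving part of $T_{y_\xi}M^\vee$. Put
\[\loc_\xi=\frac{\res_\xi}{e(N_\xi)},\qquad \pi_\xi=(1-q^{-1})^{-r(\xi)}\,\theta_{-\rho^\vee}\,e(t_\xi)\,\loc_\xi .\]
Here $\theta_{\rho^\vee}$ is a character of $Z_\xi$, by Subsection \ref{orbits}. We have $\pi_\xi(\cK)\subset(q-1)^{-r(\xi)}\Theta'_\xi$.

\begin{prop}\label{spec}
The maps $\pi_\xi$ are injective on $\cK$ when taken together, and they form a system of periods on $\cK_\Bbbk$. One can take
\[m_\xi=(1-q^{-1})^{r(\xi)}\theta_{\rho^\vee}[\cO_{\overline{C}_\xi}],\]
where $\theta_{\rho^\vee}$ is lifted to a character of $T^\vee\times\C^\times$.
\end{prop}

\begin{proof}
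\emph{(P1).} The variety $C_\xi$ meets $(M^\vee)^{A_\xi}$ cleanly along $O_\xi$. So $e(t_\xi)\loc_\xi$ takes the value $1$ on its structure sheaf. The map $\loc_\xi$ factors through restriction to any invariant open set that contains $O_\xi$.

Now use the localization sequence and Proposition \ref{strat}. By induction, a class whose lower periods vanish restricts to zero on the union of the lower strata. For such a class, $e(t_\xi)\loc_\xi$ is its restriction to $C_\xi$, which lies in $\Theta_\xi$. This proves injectivity and (P1).

\emph{Type (G).} By \eqref{Ts}, $(T_s-q)m$ is supported on $\mu^{-1}(\f p_s^{\vee\perp})$, which misses $O_\xi$.

\emph{Type (U).} Write $a=\theta_{\alpha^\vee}$. Since $\dot sO_\eta=O_\xi$, the identities \eqref{Ts} give
\[\loc_\xi(T_sm)=\frac{q-1}{1-a^{-1}}\loc_\xi(m)-\frac{q-a^{-1}}{1-a^{-1}}\,s(\loc_\eta(m)).\]
Choose $\nu$ near a generic point of the wall of $\alpha$. Then $\chi_\xi$ and $s\chi_\eta$ have the same signs on all weights, and $a$ is negative on $\chi_\xi$. Also $s\f b^\vee=\f b^\vee-a^{-1}+a$. So \eqref{tan} gives $t_\xi-s(t_\eta)=a^{-1}-qa$, and
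\[-\frac{q-a^{-1}}{1-a^{-1}}\cdot\frac{e(t_\xi)}{s\,e(t_\eta)}=-\frac{q-a^{-1}}{1-a^{-1}}\cdot\frac{1-a}{1-q^{-1}a^{-1}}=qa .\]
Since $s\theta_{-\rho^\vee}=a\theta_{-\rho^\vee}$, this proves \eqref{U}.

\emph{Type (T).} We keep $a=\theta_{\alpha^\vee}$ and use the notation of Proposition \ref{blocks}. Restriction with supports to $Y$ commutes with the operators in \eqref{Ts}. Restricting further to the open subset gives a map $\cK\to K^{Z_\eta}(\Lambda_U)$ that commutes with $\Theta$ and $T_s$.

Put $c=(1-q^{-1})^{r(\xi_\pm)}\theta_{\rho^\vee}$. Over $\Bbbk$ the target is generated by
\[f_\pm=c\,u_\pm^{-1}[\cO_{U_\pm\cup U_0}],\qquad f_\eta=c\,(1-q^{-1})[\cO_{U_0}].\]
The variety $U_\pm\cup U_0$ is cut out by the highest coordinate of $U_\mp$ and by the moment map of the torus. So the direct images in $K^{Z_\eta}(U)=\Theta_\eta$ are
\begin{equation}\label{push}
f_\pm\mapsto c\,(1-q^{-1})\,u_\pm^{-1}(1-u_\mp^{-1}),\qquad f_\eta\mapsto c\,(1-q^{-1})(1-u_+^{-1})(1-u_-^{-1}).
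\end{equation}
Their ratio is $1/(u_\pm-1)$. Consider the three functionals defined by the formula for $\pi$, with $Y$ in place of $M^\vee$. They therefore send $f_\pm$ and $f_\eta$ to $e_\pm$ and $e_\eta$.

We check that $T_sf_\pm=f_\mp+f_\eta$. On direct images, \eqref{Ts} reads
\[(T_s+1)g=(q-a^{-1})\,\frac{g-sg}{1-a^{-1}} .\]
We have $sc=a^{-1}c$, $su_\pm=a^{-1}u_\pm$ and $u_+u_-=qa$. So $(T_s+1)f_\pm$ and $f_++f_-+f_\eta$ both have direct image $c\,(1-q^{-1})(1-q^{-1}a^{-1})$.

To lift this identity to $\Lambda_U$, add the torus that scales $U_+$ and $U_-$ with opposite weights. Then $u_+$ and $u_-$ become independent, and the computation is unchanged. The direct image map is now injective. Indeed, if $g_+f_++g_-f_-+gf_\eta$ maps to zero, then \eqref{push} shows that $u_\pm-1$ divides $g_\pm$. The class is then supported on $U_0$, where the direct image is injective. Forgetting the extra torus gives the identity.

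Finally we compare with the periods on $M^\vee$. Choose $\nu$ near a generic point of the wall of $\alpha$. Then the parts of $t_\bullet$ and $N_\bullet$ on which $A$ acts nontrivially are, for all three members of the block, fibres of the same two $P\times\C^\times$-equivariant virtual bundles on $Y$. On the slice these bundles are virtual representations of $S$. So the three periods differ from the three functionals above by one common factor. This factor is an $s$-invariant ratio of elements of $\cS_{\xi_\pm}$, times an $s$-invariant unit. Multiplication by it preserves $\mathcal E$ and commutes with $T_s$.
\end{proof}

\section{Proof of the main results}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
The strata of Proposition \ref{strat} are irreducible and have the same dimension. This proves part 1.

By Propositions \ref{aut} and \ref{spec} and Theorem \ref{unique}, there is an isomorphism $\Phi:\cK_\Bbbk\to M_{q,\Bbbk}$ that preserves the periods. Proposition \ref{spec} also shows that $\cK$ embeds in $\cK_\Bbbk$. Apply Lemma \ref{lattice}, with $c_\xi=(q-1)^{-r(\xi)}$, to $\cK$ and to $M_q^\dagger$. It gives $\Phi(\cK)=M_q^\dagger$, which is part 4. Part 3 follows because $K^{G^\vee}(\Lambda)=K^{G^\vee\times\C^\times}(\Lambda)/(v-1)$.

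For part 5, define $\widetilde{\loc}_\xi$ on $\tilde\cK$ using $\tilde O_\xi$. The proof of (P1) applies to the maps $e(t_\xi)\widetilde{\loc}_\xi$ and the strata $\tilde C_\xi$. The map $i^!$ is given by the Koszul complex of $\tilde\Lambda_B\to\f t$. On $\tilde O_\xi\cong O_\xi\times\f t_\xi$ it has an excess bundle of rank $r(\xi)$ and degree $2$. So
\[\loc_\xi\circ\, i^!=(1-q^{-1})^{r(\xi)}\,\widetilde{\loc}_\xi .\]
Hence $i^!$ is injective, and its image satisfies the hypotheses of Lemma \ref{lattice} with $c_\xi=1$. So does $M_q$. Therefore $\Phi(i^!\tilde\cK)=M_q$.

For part 2, the elements $(q-1)^{-r(\xi)}1_\xi$ span a module over the finite Hecke algebra. It agrees with $M_q^f$ over $\Bbbk$. So its specialization at $v=1$ has the same character as $M_1^f$. Under $\Phi^{-1}$, these elements become the classes $[\cO_{\overline C_\xi}]$ times units, plus classes supported on higher strata. Thus the support cycle map $K^{G^\vee}(\Lambda)\to H^{BM}_{top}(\Lambda)$ sends them to a basis. This map is compatible with convolution \cite[Ch.~5]{CG}, and on $W$ the twist $IM$ is the twist by $sgn$. This proves part 2.
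\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $X$ has minimal rank, then $r$ is constant. So $M_q^\dagger\cong M_q$, and part 4 of the conjecture holds. At $v=1$ the twist $IM$ is the twist by $sgn$ combined with inversion on the lattice. The module $M_1$ is now the permutation module on the points $\varpi^\lambda x_\xi$, and the map $\lambda\mapsto-\lambda$ identifies it with its twist by inversion. So part 3 holds as well.

Suppose $X$ does not have minimal rank. Then there is a block $b$ of type (T). Let $\f m\subset\Theta$ be the ideal generated by $v-1$ and all $\theta_\lambda-1$. It is preserved by both twists. The support cycle map is surjective and kills $\f m\cK$, so
\[\dim\cK/\f m\cK\ge|\Xi| .\]

By Lemma \ref{lattice}, $M_q/\f mM_q$ is spanned by the $|\Xi|$ elements $1_\xi$. Apply the subtraction in the proof of that lemma to the element \eqref{rel}. It gives
\[(u_+-1)1_{\xi_+}-1_\eta\in\sum_{\xi\not\subset\overline b}\Theta\,1_\xi .\]
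Since $u_+-1\in\f m$, this is a nontrivial linear relation among the $1_\xi$ modulo $\f m$. Hence $\dim M_q/\f mM_q<|\Xi|$. The two modules are therefore not isomorphic, either for generic $q$ or at $q=1$.
\end{proof}

\end{document}
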